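# A short proof of zeta function rigidity for Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornelissen and de Jong proved that a diffeomorphism of closed connected Riemannian manifolds is an isometry if and only if it preserves the zeta functions $\operatorname{tr}(a\Delta^{-s})$ and $\operatorname{tr}(a[\Delta,a]\Delta^{-s})$ for all smooth functions $a$. Their two proofs rely on meromorphic continuation and on a residue formula that comes from heat kernel asymptotics. We give a half-page proof using only Green's formula, completeness of the eigenfunctions, and $\cos^2+\sin^2=1$. It shows that a single real value of $s$ suffices.

## 1. The theorem and what is new

Manifolds are smooth, closed, connected and of dimension $m\ge1$. Metrics are smooth, and functions are smooth and real-valued.

Let $(M,g)$ have volume measure $\mu_g$ and Laplacian $\Delta=\Delta_g\ge0$. Choose an orthonormal basis $\psi_0,\psi_1,\dots$ of real eigenfunctions, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Thus $\psi_0$ is constant. For $a\in C^\infty(M)$, the zeta functions of [CdJ] are

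$$
\zeta_{g,a}(s)=\operatorname{tr}(a\Delta^{-s})=\sum_{n\ge1}\lambda_n^{-s}\int_M a\,\psi_n^2\,d\mu_g,
$$

$$
\tilde\zeta_{g,a}(s)=\operatorname{tr}(a[\Delta,a]\Delta^{-s})=\sum_{n\ge1}\lambda_n^{-s}\,\langle\psi_n,a[\Delta,a]\psi_n\rangle .
$$

These series are defined for $\operatorname{Re}s>m/2$, where $\sum_{n\ge1}\lambda_n^{-s}$ converges absolutely. For the second series, convergence follows from Step 1 below.

**Theorem 1.** *Let $\varphi\colon(X,g_X)\to(Y,g_Y)$ be a diffeomorphism. Consider the conditions*

- **(a)** $\ \zeta_{g_Y,a}(s)=\zeta_{g_X,\varphi^*a}(s)$ *for all* $a\in C^\infty(Y)$;
- **(b)** $\ \tilde\zeta_{g_Y,a}(s)=\tilde\zeta_{g_X,\varphi^*a}(s)$ *for all* $a\in C^\infty(Y)$.

*The following are equivalent.*

1. *Conditions* (a) *and* (b) *hold identically in $s$.*
2. *Conditions* (a) *and* (b) *hold at one real number $s>m/2$.*
3. *The map $\varphi$ is an isometry.*

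**Previous work.** The equivalence of 1 and 3 is the main theorem of Cornelissen and de Jong [CdJ, Theorem 1]. It also appears in [dJ] and [C]. The only proofs I know are the two in [CdJ].

- The first [CdJ, §2] continues the zeta functions meromorphically and evaluates their residues at $s=m/2$ by the heat kernel expansion. The residue of (a) shows that $\varphi$ preserves volume. After polarization, the residue of (b) shows that $\varphi^*$ intertwines the Laplacians. A theorem of Watson [W] then shows that $\varphi$ is an isometry.
- The second [CdJ, §§3–4] takes volume preservation from the same residue computation. It then uses uniqueness of Dirichlet coefficients to match the spectra and the sums of squared eigenfunctions, and compares principal symbols.

**What is new.** The proof in §2 never compares the volume forms, the spectra or the Laplacians. It uses no meromorphic continuation, residue, heat asymptotics, uniqueness theorem for Dirichlet series, or symbol calculus.

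The idea is that, at a fixed $s$, condition (a) says that both metrics define the same positive functional $\tau$ on functions. There is no need to find out what $\tau$ is, because its positivity is enough. This also gives the implication $2\Rightarrow3$, which appears to be new. In [CdJ] the hypothesis is reduced only to all sufficiently large integers $s$.

Section 2 is the complete proof of Theorem 1. Section 3 contains complements that are not needed for it.

## 2. Proof of Theorem 1

Put $M=X$, $g=g_X$ and $h=\varphi^*g_Y$. The isometry $\varphi\colon(M,h)\to(Y,g_Y)$ identifies the measures and the eigenfunctions of $h$ and $g_Y$. So (a) and (b) read

$$
\zeta_{g,a}(s)=\zeta_{h,a}(s),\qquad \tilde\zeta_{g,a}(s)=\tilde\zeta_{h,a}(s)\qquad\text{for all }a\in C^\infty(M),
$$

and statement 3 reads $g=h$. The implications $3\Rightarrow1\Rightarrow2$ are now trivial.

Assume statement 2. Define a linear functional $\tau$ and, for each $a$, a smooth function $Q(a)$ by

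$$
\tau(a)=\zeta_{g,a}(s)=\zeta_{h,a}(s),\qquad Q(a)=|da|_g^2-|da|_h^2 .
$$

**Step 1: $\tau(Q(a))=0$ for every $a$.** For any metric and any function $\psi$, Green's formula and the product rule give

$$
\langle\psi,a[\Delta,a]\psi\rangle
=\int_M\Big(|d(a\psi)|^2-\big\langle d(a^2\psi),d\psi\big\rangle\Big)\,d\mu
=\int_M|da|^2\,\psi^2\,d\mu. \tag{1}
$$

Summing over the eigenfunctions of each metric, we get $\tilde\zeta_{g,a}(s)=\tau(|da|_g^2)$ and $\tilde\zeta_{h,a}(s)=\tau(|da|_h^2)$. These are equal by (b).

**Step 2: $\tau(Q(f)^2)=0$ for every $f$.** For any functions $u$ and $f$,

$$
d(u\cos f)=\cos f\,du-u\sin f\,df,\qquad d(u\sin f)=\sin f\,du+u\cos f\,df .
$$

In any metric the squared norms of these two forms add up to $|du|^2+u^2|df|^2$. Therefore

$$
u^2Q(f)=Q(u\cos f)+Q(u\sin f)-Q(u), \tag{2}
$$

and Step 1 gives $\tau(u^2Q(f))=0$. Write $q=Q(f)$ and take $u=\sqrt{C+q}$, with a constant $C>\max|q|$. Since $\tau(q)=0$ by Step 1,

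$$
0=\tau\big((C+q)\,q\big)=\tau(q^2).
$$

**Step 3: if $\tau(q^2)=0$, then $q=0$.** We have

$$
\tau(q^2)=\sum_{n\ge1}\lambda_n^{-s}\int_M(q\psi_n)^2\,d\mu_g ,
$$

so $q\psi_n=0$ for all $n\ge1$. In particular $q$ is orthogonal to all these $\psi_n$, so it is constant. As $q\psi_1=0$, the constant is $0$.

Thus $|df|_g=|df|_h$ everywhere, for every $f$. Every covector is a value of some $df$, so $g=h$. $\qquad\blacksquare$

**Credit.** Identity (1) is classical, and its summed form is the diagonal case of [CdJ, Lemma 1.3]. Identity (2) is the formula for the Euclidean metric in polar coordinates, $|d(ue^{if})|^2=|du|^2+u^2|df|^2$. Recovering an energy density from total energies by an algebraic identity is a standard idea in the theory of Dirichlet forms [FOT, §3.2].

## 3. Complements

We keep the notation $M,g,h$ of §2.

### 3.1. One coefficient, and simple spectrum

The following is [CdJ, Theorem 2]. It too can be proved without residues.

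**Theorem 2.** *Suppose that* (a) *holds identically in $s$. Then $g=h$ in each of these cases.*

- (A) *For one positive eigenvalue $\lambda$, the coefficients of $\lambda^{-s}$ on the two sides of* (b) *agree for all $a$.*
- (B) *One of the two metrics has simple spectrum.*

The proof of (B) in [CdJ] uses unique continuation. A related theorem of Wang, Wyman and Xi [WWX] uses the structure of nodal sets. The proof of (B) below uses neither.

*Proof.* A generalized Dirichlet series that converges to $0$ on a half-plane has zero coefficients [HR, Theorem 6]. So for each $\lambda>0$ the functional

$$
\tau_\lambda(a)=\sum_{\lambda_n=\lambda}\int_M a\,\psi_n^2\,d\mu_g
$$

equals the corresponding functional for $h$. Taking $a=1$ shows that the spectra agree with multiplicities.

(A) Steps 1 and 2 apply verbatim to $\tau_\lambda$ and give $\tau_\lambda(Q(f)^2)=0$. Hence $Q(f)\psi=0$ for a nonzero eigenfunction $\psi$. By Aronszajn's theorem [A], a nonzero eigenfunction on a connected manifold vanishes on no nonempty open set. So $Q(f)=0$ for every $f$.

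(B) Let $\chi_n$ be the normalized eigenfunctions of $h$, and write $\mu_h=\rho^2\mu_g$ with $\rho>0$ smooth. Equality of the functionals $\tau_\lambda$ gives $\psi_n^2=(\rho\chi_n)^2$ for $n\ge1$. Consider the differential operator

$$
Df=\rho\,\Delta_h(f/\rho)-\Delta_gf,
$$

which is symmetric with respect to $\mu_g$.

Let $n\ge1$. Near a point where $\psi_n\ne0$ we have $\psi_n=\pm\rho\chi_n$ with a constant sign, so $D\psi_n=0$ there. Also $D\psi_n=0$ on the interior of $\{\psi_n=0\}$. These two open sets have dense union, so $D\psi_n=0$ on $M$. By symmetry, every $Df$ is orthogonal to all $\psi_n$ with $n\ge1$, and is therefore constant.

Given $\xi\in T_p^*M$, choose $f$ with $f(p)=0$ and $df_p=\xi$ that vanishes on some nonempty open set. The constant $D(f^2)$ vanishes on that set. Hence

$$
0=D(f^2)(p)=2|\xi|_g^2-2|\xi|_h^2. \qquad\blacksquare
$$

### 3.2. Stability

The argument of §2 also works with inequalities.

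**Theorem 3.** *Fix real numbers $s>m/2$ and $\delta\ge0$. Suppose that*

$$
e^{-\delta}\zeta_{g,a}(s)\le\zeta_{h,a}(s)\le e^{\delta}\zeta_{g,a}(s)\quad\text{for all }a\ge0,
$$

$$
e^{-\delta}\tilde\zeta_{g,a}(s)\le\tilde\zeta_{h,a}(s)\le e^{\delta}\tilde\zeta_{g,a}(s)\quad\text{for all }a .
$$

*Then $e^{-2\delta}g\le h\le e^{2\delta}g$.*

*Proof.* Put $\tau(a)=\zeta_{g,a}(s)$ and $Q(a)=e^{2\delta}|da|_g^2-|da|_h^2$. By (1) and the hypotheses,

$$
\tau(|da|_h^2)\le e^{\delta}\tilde\zeta_{h,a}(s)\le e^{2\delta}\tilde\zeta_{g,a}(s)=e^{2\delta}\tau(|da|_g^2).
$$

So $\tau(Q(a))\ge0$ for all $a$. Identity (2) holds for this $Q$ as well. Applied to $kf$, it gives $k^2\tau(u^2Q(f))\ge-\tau(Q(u))$. Letting $k\to\infty$ yields $\tau(u^2Q(f))\ge0$ for all $u$ and $f$.

Suppose that $Q(f)<0$ somewhere, and take $u\neq0$ with support in $\{Q(f)<0\}$. Then $v=u\sqrt{-Q(f)}$, extended by zero, is smooth and nonzero. It satisfies $0\le\tau(v^2)=-\tau(u^2Q(f))\le0$, which contradicts Step 3.

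Hence $|\xi|_h^2\le e^{2\delta}|\xi|_g^2$ for all covectors $\xi$, that is, $g\le e^{2\delta}h$. The hypotheses are symmetric in $g$ and $h$, which gives the other inequality. $\qquad\blacksquare$

The *spectral length* of [CdJ] is $\ell(\varphi)=\delta/(1+\delta)$, where $\delta\in[0,\infty]$ is the least constant for which the hypotheses of Theorem 3 hold for all $s\in[m,m+1]$. Here $\ell(\varphi)=1$ if $\delta=\infty$. So if $\ell=\ell(\varphi)<1$, then both $\varphi$ and $\varphi^{-1}$ are Lipschitz with constant $e^{\ell/(1-\ell)}$.

In particular, suppose that diffeomorphisms $\varphi_i\colon X\to Y$ satisfy $\ell(\varphi_i)\to0$. By Arzelà–Ascoli, a subsequence converges uniformly to a distance-preserving surjection. Such a map is a smooth isometry by the Myers–Steenrod theorem [MS]. This recovers [CdJ, Theorem 12.1] for connected manifolds.

### 3.3. Finitely many test functions do not suffice

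Theorem 1 reduces the values of $s$ to one. The introduction of [CdJ] asks whether the test functions $a$ can be reduced to a finite set. If the set is to be chosen from the smooth manifold alone, independently of the metrics, the answer is no.

**Proposition 4.** *For every finite set $F\subset C^\infty(\mathbb R^2/\mathbb Z^2)$ there are metrics $g_+\ne g_-$ such that, identically in $s$, we have $\zeta_{g_+,a}=\zeta_{g_-,a}$ for all $a$ and $\tilde\zeta_{g_+,a}=\tilde\zeta_{g_-,a}$ for all $a\in F$.*

*Proof.* Choose a nonconstant $P\in C^\infty(\mathbb R/\mathbb Z)$ satisfying the finitely many linear conditions

$$
\iint P'(x)\,a_xa_y\,dx\,dy=0\qquad(a\in F).
$$

Let $g_\pm=dx^2+(dy\pm P'dx)^2$. These distinct metrics are the pullbacks of the standard flat metric $g_0$ under the area-preserving shears $(x,y)\mapsto(x,y\pm P(x))$. The metric $g_0$ has an orthonormal eigenbasis of complex exponentials of modulus $1$. Hence

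$$
\zeta_{g_\pm,a}(s)=\zeta_{g_0,1}(s)\iint a\,dx\,dy\qquad\text{for all }a.
$$

Moreover $|da|_{g_\pm}^2=(a_x\mp P'a_y)^2+a_y^2$. So by (1), for $a\in F$,

$$
\tilde\zeta_{g_+,a}(s)-\tilde\zeta_{g_-,a}(s)=-4\,\zeta_{g_0,1}(s)\iint P'a_xa_y\,dx\,dy=0. \qquad\blacksquare
$$
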